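\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\sn}{{S^{[n]}}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\nak}{\mathrm{nak}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lpara}{\vskip 3mm}

\begin{document}

\title{A Pieri formula for Hilbert schemes of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let $\sn$ be the Hilbert scheme of $n$ points in the affine plane, with the
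action of the 2-dimensional torus $T$. We describe the product of the
equivariant Chow ring $A_T^*(\sn)$ in the basis of Ellingsrud and Str\o mme.
Our main result is a Pieri formula: the product of any cell with the locus of
$k$ vertically aligned points is an explicit sum of chromatic symmetric
functions of graphs. We deduce a Giambelli recursion and a presentation of
$A_T^*(\sn)\otimes\Q$ in which every cell has a polynomial representative.
The Pieri coefficients are positive when at most two parts of the partition
exceed one, by the Stanley--Stembridge conjecture proved by Hikita. We show
that this positivity fails for three parts.

\section*{Introduction}

Let $S=\A^2$. Ellingsrud and Str\o mme decomposed the Hilbert scheme $\sn$
into affine cells indexed by the partitions $\lambda$ of $n$ \cite{ES}. A
general point of the cell of $\lambda$ consists of $\lambda_1$ points on a
first vertical line, $\lambda_2$ points on a second one, and so on. The classes
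$\es(\lambda)$ of the closures form a basis of $A_T^*(\sn)$ over
$A_T^*(pt)=\Z[U,V]$. They are the analogues of the Schubert classes of a
Grassmannian, so one can ask the usual questions of Schubert calculus. Is there
a Pieri formula? How is a cell expressed in terms of special cells? Are the
structure constants positive?

The ring itself has been described in other ways. Lehn and Sorger \cite{LS} and
Vasserot \cite{vasserot} related it to the centre of the group algebra of the
symmetric group, in the classical setting and for the subtorus $U+V=0$. For the
full torus, Evain described the equivariant Chow ring for $\p^2$ by congruences
at the fixed points \cite{evain}, and for $\A^2$ the fixed points correspond to
Jack polynomials \cite{LQW,nakajima}. The structure constants in Nakajima's
basis are the subject of the positivity conjectures of Goulden and Jackson; see
\cite{mozgovoy,thibon} for recent work.

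Less has been said about the cells. Chaput and Evain wrote them in terms of
Nakajima's operators \cite{CE}. They showed that the two bases are proportional
in the classical Chow ring, and that they differ in the equivariant ring. Their
base change formula is our starting point. For $\p^2$, Lederer gave necessary
conditions for a product of cells to be non zero \cite{lederer}, and Stathis
gave an algorithm for the product with one divisor in a related basis
\cite{stathis}. We know of no earlier combinatorial Pieri formula for the
equivariant classes of the cells in arbitrary codimension.

\lpara

The special classes of this paper are $\sigma_k=\es(k,1^{n-k})$, for
$2\le k\le n$. To state their Pieri formula, we attach a class
$[\Gamma]\in A_T^*(\sn)$ to every graph $\Gamma$ with $n$ vertices. We expand
Stanley's chromatic symmetric function $X_\Gamma$ in the elementary basis and
we replace each $e_\nu$ by a fixed multiple of $\es(\nu)$. The disjoint union
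$K_\mu$ of complete graphs of sizes $\mu_1,\mu_2,\dots$ then gives a multiple
of $\es(\mu)$. With $t=-U$, our formula reads (Theorem \ref{theo:pieri})
$$
\sigma_k\cdot[K_\mu]=\frac1t\sum_{|A|=k}\
\prod_i t(t+V)\cdots(t+(a_i-1)V)\ [K_\mu\cup K_A].
$$
Here $A$ runs through the sets of $k$ vertices, $a_i$ is the number of vertices
of $A$ in the $i$-th component of $K_\mu$, and $K_\mu\cup K_A$ is obtained by
joining any two vertices of $A$. Thus imposing that $k$ points be aligned
amounts to adding a complete graph on $k$ vertices. Although the fixed points
involve Jack polynomials, the Jack parameter enters only through a product of
linear forms.

\lpara

In Section \ref{sec:restriction} we restrict the cells to the fixed points. In
Section \ref{sec:operators} we realize the restrictions of $\sigma_k$ as the
eigenvalues of an operator $D_k$ on symmetric functions. Operators diagonalized
by Jack polynomials are classical, and ours are extracted from an integral
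formula of Okounkov and Olshanski \cite{OO}. What we need is a form of these
operators whose matrix counts colourings, and this gives the Pieri formula in
Section \ref{sec:pieri}. Along the way we express $\sigma_k$ with the Chern
classes of the tautological bundle (Corollary \ref{coro:chern}). The link
between products of symmetrizers and chromatic functions, which underlies the
case $U+V=0$, goes back to Stanley and Stembridge \cite{SS,stanley}. Other links
between chromatic functions and Jack or Macdonald theory appear in
\cite{HW,hikita2}.

In Section \ref{sec:giambelli} we invert the Pieri formula. We obtain a
polynomial in the $\sigma_k$ representing each cell, and the relations between
the $\sigma_k$ (Theorem \ref{theo:giambelli}). Any product of two cells can
then be computed with no localization.

\lpara

The last section is about signs (Theorem \ref{theo:signs}). The Pieri
coefficients lie in $\N[t,V]$ when $k=2$ or $\mu_3\le1$. This uses Hikita's
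proof of the Stanley--Stembridge conjecture \cite{hikita}. In general they are
positive after a weighted summation over the cells of a given dimension. But
for every $k\ge3$ and $n\ge k+3$ one of them is negative, so that the positivity
known for flag varieties \cite{graham} does not carry over to this basis.

Our results stop short of a closed formula for the product of two arbitrary
cells, which we obtain only by a recursion. They do not cover $\p^2$, and they
do not settle the conjectures of Goulden and Jackson.

\tableofcontents

\section{Restriction of the cells to the fixed points}
\label{sec:restriction}

We work over $\mathbb C$, with the conventions of \cite{CE}. The monomial
$X^aY^b$ has weight $aU+bV$, and $K=\Q(U,V)$. We put
$$
t=-U,\qquad \alpha=V/t .
$$
Thus $t$ is the class of the line $X=0$. The ring $A_T^*(\sn)$ is free over
$\Z[U,V]$, and a class in $A_K^*(\sn)=A_T^*(\sn)\otimes K$ is determined by its
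restrictions to the fixed points.

A partition $\lambda$ has weight $|\lambda|$, length $l(\lambda)$ and dual
$\lambda^\vee$. If $i$ occurs $d_i$ times in $\lambda$, we put
$u_\lambda=\prod_i d_i!$ and $z_\lambda=\prod_i i^{d_i}d_i!$. The fixed point
$x_\lambda$ is the monomial subscheme with staircase
$E_\lambda=\{(a,b)\in\N^2:\ b<\lambda_{a+1}\}$. We write $\xi_{|\lambda}$ for
the restriction of a class $\xi$ to $x_\lambda$, and $\fix(\lambda)$ for the
class which restricts to $1$ at $x_\lambda$ and to $0$ at the other fixed
points.

Let $q_i$, $i\ge1$, be Nakajima's creation operators. They commute. We put
$q_\rho=\prod_iq_{\rho_i}$ and $\nak(\rho)=q_\rho(\phi)$, where $\phi$ is the
vacuum. In particular $\nak(1^n)=n!$. The base change formula of Chaput and
Evain \cite[Section 6]{CE} is
\begin{equation}
\label{equ:CE}
u_\lambda\,\es(\lambda)=q_{\lambda_1,X}\,q_{\lambda_2,X}\cdots(\phi),
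\qquad
q_{i,X}=(-1)^{i+1}\sum_{|\rho|=i}z_\rho^{-1}\,U^{l(\rho)-1}q_\rho .
\end{equation}

Let $\Lambda=\bigoplus\Lambda^n$ be the ring of symmetric functions over $K$,
with its usual bases $p_\lambda,e_\lambda,h_\lambda,m_\lambda$. We use the
following facts on the Jack polynomials $J_\lambda=J_\lambda^{(\alpha)}$
\cite[VI.10]{macdonald}. They are orthogonal for the product
$\langle p_\rho,p_\pi\rangle_\alpha=\delta_{\rho\pi}z_\rho\alpha^{l(\rho)}$.
The automorphism $\omega_\alpha:p_i\mapsto(-1)^{i-1}\alpha p_i$ sends
$J_\lambda^{(\alpha)}$ to a multiple of $J^{(1/\alpha)}_{\lambda^\vee}$.
Denoting coefficients by brackets, we have, for $|\lambda|=n$,
\begin{equation}
\label{equ:jack}
[m_{1^n}]J_\lambda=n!,\qquad
J_\lambda(1^N)=\prod_{(a,b)\in E_\lambda}(N+\alpha b-a).
\end{equation}

\begin{defi}
Let $\Phi:\Lambda^n\to A_K^*(\sn)$ be the linear isomorphism such that
$\Phi(p_\rho)=t^{l(\rho)}\nak(\rho)$.
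\end{defi}

The operator $tq_i$ is the creation operator attached to the line $X=0$. By the
theorem of Nakajima and Li--Qin--Wang (\cite[Theorem 3.2]{LQW},
\cite{nakajima}), $\Phi^{-1}(\fix(\lambda))$ is a multiple of
$J^{(1/\alpha)}_{\lambda^\vee}$, hence of $\omega_\alpha J_\lambda$. In
\cite{LQW} this is stated for the subtori on which $\alpha$ is a positive
rational number, which implies the statement for $T$.

\begin{prop}
\label{pro:restriction}
For all partitions $\lambda,\mu$ of $n$, we have
$$
\Phi(e_\mu)=t^{l(\mu)}u_\mu\,\es(\mu),\qquad
\Phi(e_\mu)_{|\lambda}=t^n\,[m_\mu]J_\lambda .
$$
\end{prop}
\begin{proof}
By (\ref{equ:CE}),
$tq_{i,X}=\sum_{|\rho|=i}(-1)^{i-l(\rho)}z_\rho^{-1}t^{l(\rho)}q_\rho$. Since
$e_i=\sum_{|\rho|=i}(-1)^{i-l(\rho)}z_\rho^{-1}p_\rho$, the first formula
follows.

Consider the two linear forms $f\mapsto\Phi(f)_{|\lambda}$ and
$f\mapsto t^n\langle\omega_1f,J_\lambda\rangle_1$ on $\Lambda^n$. Both vanish
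on $\omega_\alpha J_\nu$ for $\nu\ne\lambda$: the first by the theorem just
recalled, the second because
$\langle\omega_1\omega_\alpha J_\nu,J_\lambda\rangle_1
=\langle J_\nu,J_\lambda\rangle_\alpha$. These elements span a hyperplane. We
have $\omega_1e_\mu=h_\mu$, and the bases $h_\mu$ and $m_\mu$ are dual for
$\langle\,,\rangle_1$, so the second form sends $e_\mu$ to
$t^n[m_\mu]J_\lambda$. In particular both forms send $e_1^n=p_1^n$ to $t^nn!$.
They are therefore equal.
\end{proof}

\begin{defi}
For $2\le k\le n$, the special class $\sigma_k\in A_T^{k-1}(\sn)$ is
$\es(k,1^{n-k})$. We put $\sigma_1=n$, and $\sigma_k=0$ for $k>n$.
\end{defi}

By Proposition \ref{pro:restriction}, we have for $1\le k\le n$
\begin{equation}
\label{equ:sigma}
{\sigma_k}_{|\lambda}=t^{k-1}\kappa_k(\lambda),\qquad\mbox{where}\quad
\kappa_k(\lambda)=\frac{[m_{(k,1^{n-k})}]J_\lambda}{(n-k)!}.
\end{equation}

\section{Auxiliary operators}
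\label{sec:operators}

In this section we construct operators $D_k$ on $\Lambda$ whose eigenvalues are
the $\kappa_k(\lambda)$. They are defined by a substitution in the elementary
symmetric functions.

\subsection{The operators $D_k$}

Let $x=(x_1,\dots,x_N)$ and $s=(s_1,\dots,s_N)$ be variables. We denote by
$f\mapsto f(x;s)$ the morphism of algebras $\Lambda\to K[x,s]$ such that
\begin{equation}
\label{equ:subst}
e_r(x;s)=\sum_{I\subset\{1,\dots,N\},\ |I|=r}
\Big(1+\sum_{i\in I}s_i\Big)\prod_{i\in I}x_i .
\end{equation}

\begin{defi}
For $a\in\N^N$, let $|a|=\sum a_i$ and
$w(a)=\prod_{i=1}^N\prod_{j=0}^{a_i-1}(1+j\alpha)$. For $f\in\Lambda^n$, let
$$
(D_kf)(x)=\sum_{|a|=k}w(a)\,[s^a]f(x;s).
$$
\end{defi}

The polynomial (\ref{equ:subst}) is invariant when the $x_i$ and the $s_i$ are
permuted simultaneously. Hence $(D_kf)(x)$ is symmetric, and it is homogeneous
of degree $n$. Setting $x_N=0$ in (\ref{equ:subst}) gives the same expression
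in $N-1$ variables, in which $s_N$ does not occur. Thus we get an endomorphism
$D_k$ of $\Lambda^n$ which does not depend on $N$. We have $D_0=Id$, and
$D_k=0$ for $k>n$.

\begin{prop}
\label{pro:eigen}
For $|\lambda|=n$ and $1\le k\le n$, we have
$D_kJ_\lambda=\kappa_k(\lambda)J_\lambda$. Moreover, as rational functions of
$N$,
\begin{equation}
\label{equ:serie}
1+\sum_{k=1}^n\frac{(-1)^k\kappa_k(\lambda)}{\prod_{j=0}^{k-1}(N+j\alpha)}
=\frac{J_\lambda(1^{N-1})}{J_\lambda(1^N)} .
\end{equation}
\end{prop}
\begin{proof}
Both statements are identities between rational functions of $\alpha$, so we
may take $\alpha$ real and positive. Let $\theta=1/\alpha$ and $N>n$, and fix
real numbers $x_1>\dots>x_N$. Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The formula
of Okounkov and Olshanski \cite[Section 6]{OO} says that
\begin{equation}
\label{equ:OO}
\Delta(x)^{1-2\theta}\int J_\lambda(y)\,\Delta(y)
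\prod_{i,j}|x_i-y_j|^{\theta-1}\,dy_1\cdots dy_{N-1}=C\,J_\lambda(x),
\end{equation}
where the domain is $x_1>y_1>x_2>\dots>y_{N-1}>x_N$ and $C$ does not depend on
$x$.

We use the change of variables of Dixon and Anderson. Define $v_1,\dots,v_N$ by
\begin{equation}
\label{equ:anderson}
\prod_{j=1}^{N-1}(z-y_j)=\sum_{i=1}^Nv_i\prod_{l\ne i}(z-x_l),
\qquad\mbox{that is}\quad
v_i=\frac{\prod_j(x_i-y_j)}{\prod_{l\ne i}(x_i-x_l)} .
\end{equation}
This is a bijection from the domain of integration to the open simplex $v_i>0$,
$\sum v_i=1$. Since $\partial v_i/\partial y_j=-v_i/(x_i-y_j)$, Cauchy's
determinant shows that the Jacobian of $(v_1,\dots,v_{N-1})$ is
$\pm\Delta(y)/\Delta(x)$. Also
$\prod_iv_i=\Delta(x)^{-2}\prod_{i,j}|x_i-y_j|$. The measure in (\ref{equ:OO})
is therefore $\prod_iv_i^{\theta-1}dv_1\cdots dv_{N-1}$. Let $\E$ be the mean
value for this measure. By Dirichlet's integral,
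\begin{equation}
\label{equ:dirichlet}
\E(v^a)=\frac{w(a)}{\prod_{j=0}^{|a|-1}(N+j\alpha)} .
\end{equation}

Comparing coefficients in (\ref{equ:anderson}) gives $e_r(y)=e_r(x;-v)$ for all
$r$, both sides being zero for $r\ge N$. Hence
$J_\lambda(y)=J_\lambda(x;-v)$, and (\ref{equ:OO}) becomes
$\E\,J_\lambda(x;-v)=\gamma_NJ_\lambda(x)$ for some constant $\gamma_N$. This is
a polynomial identity in $x$, so we can evaluate it at $x=1^N$. From
(\ref{equ:subst}),
$e_r(1^N;s)=\binom Nr+\binom{N-1}{r-1}\sum_is_i$, so that for every $f$
\begin{equation}
\label{equ:un}
f(1^N;s)=f(1+s_1+\dots+s_N,\,1^{N-1}).
\end{equation}
It follows that $\gamma_N=J_\lambda(1^{N-1})/J_\lambda(1^N)$. With
(\ref{equ:dirichlet}), we obtain
\begin{equation}
\label{equ:moyenne}
\sum_{k=0}^n\frac{(-1)^k\,D_kJ_\lambda}{\prod_{j=0}^{k-1}(N+j\alpha)}
=\frac{J_\lambda(1^{N-1})}{J_\lambda(1^N)}\,J_\lambda .
\end{equation}
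This holds in $N$ variables, hence in $\Lambda^n$, for every $N>n$. The $n+1$
functions $N\mapsto\prod_{j<k}(N+j\alpha)^{-1}$ are linearly independent, and
$D_k$ does not depend on $N$. Reducing (\ref{equ:moyenne}) modulo $J_\lambda$,
we find that $D_kJ_\lambda=d_kJ_\lambda$ for some scalars $d_k$.

It remains to compute $d_k$ for $k\ge1$. Since $\E(v_1+\dots+v_N)^k=1$, formula
(\ref{equ:dirichlet}) gives
$\sum_{|a|=k}w(a)[s^a](s_1+\dots+s_N)^k=\prod_{j<k}(N+j\alpha)$. By
(\ref{equ:un}),
$$
d_k\,J_\lambda(1^N)=\prod_{j=0}^{k-1}(N+j\alpha)\cdot
[z^k]J_\lambda(1+z,1^{N-1}).
$$
We compare the coefficients of $N^n$. On the left we find $d_k$, by
(\ref{equ:jack}). On the right, $[z^k]m_\nu(1+z,1^{N-1})$ is zero unless
$\nu_1\ge k$, and then it is a polynomial in $N$ of degree $l(\nu)-1\le n-k$.
Equality occurs only for $\nu=(k,1^{n-k})$, where this polynomial is
$\binom{N-1}{n-k}$. Thus $d_k=\kappa_k(\lambda)$, and (\ref{equ:serie}) follows
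from (\ref{equ:moyenne}).
\end{proof}

\subsection{Application to the tautological bundle}

Let $c(z)=\sum_ic_i({\cal O}^{[n]})z^{n-i}$ be the equivariant Chern polynomial
of the tautological bundle.

\begin{coro}
\label{coro:chern}
We have the following equality of power series in $1/z$:
$$
1+t\sum_{k=1}^n\frac{(-1)^k\sigma_k}{z(z+V)\cdots(z+(k-1)V)}
=\frac{c(z-t)}{c(z)} .
$$
\end{coro}
\begin{proof}
The restriction of $c(z)$ to $x_\lambda$ is
$\prod_{(a,b)\in E_\lambda}(z-at+bV)$. By (\ref{equ:jack}) and
(\ref{equ:sigma}), the formula restricts to (\ref{equ:serie}) with $N=z/t$.
\end{proof}

For instance, $\sigma_2=c_1({\cal O}^{[n]})+\binom n2t$.

\section{Pieri formula}
\label{sec:pieri}

We now compute the matrix of $D_k$ in the monomial basis and we transpose it to
get the product with $\sigma_k$.

\subsection{Classes attached to graphs}

A colouring $g$ of the vertices of a simple graph $\Gamma$ by positive integers
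is proper if adjacent vertices have distinct colours. The chromatic symmetric
function \cite{stanley} is
$X_\Gamma=\sum_g\prod_vy_{g(v)}$, where $g$ runs through the proper colourings
and $v$ through the vertices. It is multiplicative under disjoint union, and it
is $m!\,e_m$ for the complete graph with $m$ vertices.

\begin{defi}
If $\Gamma$ has $n$ vertices and $X_\Gamma=\sum_\nu c_\nu e_\nu$, we put
$$
[\Gamma]=\Phi(X_\Gamma)=\sum_\nu c_\nu\,t^{l(\nu)}u_\nu\,\es(\nu)
\ \in A_T^n(\sn).
$$
\end{defi}

\begin{nota}
\label{nota:graphs}
Let $\mu$ be a partition of length $l$. We denote by $K_\mu$ the disjoint union
of the complete graphs on sets $C_1,\dots,C_l$ with $|C_i|=\mu_i$. If $A$ is a
set of vertices, $K_\mu\cup K_A$ is the graph in which two distinct vertices
are adjacent when both lie in the same $C_i$ or both lie in $A$. Up to
isomorphism it depends only on the sequence $a=(a_i)$, where
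$a_i=|A\cap C_i|$. We also denote it by $\Gamma(\mu,a)$, and we put
$$
Y_{\mu,a}=\frac{X_{\Gamma(\mu,a)}}{\prod_ia_i!\,(\mu_i-a_i)!}.
$$
If $a\in\N^l$ and $a_i>\mu_i$ for some $i$, we put $Y_{\mu,a}=0$.
\end{nota}

\begin{lemm}
\label{lem:colour}
With $N=l(\mu)$ variables, we have
$Y_{\mu,a}=\sum_\nu\big([x^\mu s^a]m_\nu(x;s)\big)\,e_\nu$.
\end{lemm}
\begin{proof}
We apply the substitution (\ref{equ:subst}) to the Cauchy identity
$\sum_\nu m_\nu(x)e_\nu(y)=\prod_j\sum_ry_j^re_r(x)$. This gives
$$
\sum_\nu m_\nu(x;s)\,e_\nu(y)
=\prod_{j\ge1}\ \sum_{I\subset\{1,\dots,N\}}
y_j^{|I|}\Big(1+\sum_{i\in I}s_i\Big)\prod_{i\in I}x_i .
$$
A term of the product is given by the choice, for each colour $j$, of a set
$I_j$ with at most one marked element. Let $P_i$ be the set of the $j$ such
that $i\in I_j$, and let $Q_i\subset P_i$ be the set of the $j$ such that $i$
is marked in $I_j$. The only condition on the pairs $Q_i\subset P_i$ is that
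the $Q_i$ be pairwise disjoint. The term contributes to $x^\mu s^a$ when
$|P_i|=\mu_i$ and $|Q_i|=a_i$, and its contribution is
$\prod_i\prod_{j\in P_i}y_j$.

On the other hand, a colouring $g$ of $K_\mu\cup K_A$ is proper if and only if
it is injective on each $C_i$ and the sets $g(A\cap C_i)$ are pairwise
disjoint. For given $(P_i,Q_i)$ as above, there are
$\prod_ia_i!(\mu_i-a_i)!$ proper colourings with $g(C_i)=P_i$ and
$g(A\cap C_i)=Q_i$. The lemma follows.
\end{proof}

\subsection{Product with a special class}

\begin{theo}[Pieri formula]
\label{theo:pieri}
Let $\mu$ be a partition of $n$ and $k\ge2$. In $A_T^*(\sn)$, we have
$$
\sigma_k\cdot[K_\mu]=\frac1t\sum_{|A|=k}\
\prod_i\prod_{j=0}^{a_i-1}(t+jV)\ [K_\mu\cup K_A],
$$
where $A$ runs through the sets of $k$ vertices of $K_\mu$ and
$a_i=|A\cap C_i|$. Equivalently,
$\sigma_k\cdot\es(\mu)=\sum_\nu c_{k,\mu}^\nu\,\es(\nu)$ with
\begin{equation}
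\label{equ:coef}
c_{k,\mu}^\nu=\frac{u_\nu}{u_\mu}\,t^{\,l(\nu)-l(\mu)-1}
\sum_{a\in\N^{l(\mu)},\ |a|=k}\
\prod_i\prod_{j=0}^{a_i-1}(t+jV)\ [e_\nu]Y_{\mu,a}.
\end{equation}
\end{theo}
\begin{proof}
Both sides vanish if $k>n$. Let $k\le n$ and let $\lambda$ be a partition of
$n$. By Proposition \ref{pro:restriction}, formula (\ref{equ:sigma}) and
Proposition \ref{pro:eigen},
\begin{align*}
\big(\sigma_k\cdot\Phi(e_\mu)\big)_{|\lambda}
&=t^{n+k-1}\,\kappa_k(\lambda)\,[m_\mu]J_\lambda\\
&=t^{n+k-1}\,[m_\mu]D_kJ_\lambda\\
&=t^{k-1}\sum_\nu\big([m_\mu]D_km_\nu\big)\,\Phi(e_\nu)_{|\lambda}.
\end{align*}
The coefficient of $m_\mu$ in a symmetric function is the coefficient of
$x^\mu$ in its restriction to $l(\mu)$ variables. Hence Lemma \ref{lem:colour}
gives $\sum_\nu([m_\mu]D_km_\nu)e_\nu=\sum_{|a|=k}w(a)Y_{\mu,a}$. Since
$\lambda$ is arbitrary, we have proved
\begin{equation}
\label{equ:pieri}
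\sigma_k\cdot\Phi(e_\mu)=t^{k-1}\sum_{|a|=k}w(a)\,\Phi(Y_{\mu,a}).
\end{equation}
Now $t^kw(a)=\prod_i\prod_{j<a_i}(t+jV)$. Expanding in the basis $\es(\nu)$
gives (\ref{equ:coef}). To get the first formula, we multiply
(\ref{equ:pieri}) by $\prod_i\mu_i!$ and we note that
$\prod_i\binom{\mu_i}{a_i}$ sets $A$ correspond to a given $a$.
\end{proof}

\begin{rema}
\label{rem:poly}
Each term of (\ref{equ:coef}) is a polynomial in $t$ and $V$. Indeed, let $p$
be the number of non zero $a_i$. The graph $\Gamma(\mu,a)$ has $l(\mu)-p+1$
connected components, so $[e_\nu]Y_{\mu,a}=0$ unless $l(\nu)\ge l(\mu)-p+1$.
And the product of linear forms is divisible by $t^p$.
\end{rema}

\begin{exem}
\label{ex:222}
Let $k=3$ and $\mu=(2,2,2)$. For $a=(1,1,1)$, the graph is a triangle with a
pendant edge at each vertex, and
$$
Y_{\mu,a}=12e_6+18e_{51}+12e_{42}-6e_{33}+6e_{411}+6e_{321}.
$$
For the six permutations of $(2,1,0)$, it is the disjoint union of an edge and
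of a triangle with one pendant edge, and $Y_{\mu,a}=4e_{42}+2e_{321}$. Thus
\begin{align*}
\sigma_3\cdot\es(2,2,2)={}&2\,\es(6)+3t\,\es(5,1)+(6t+4V)\,\es(4,2)
-2t\,\es(3,3)\\
&+2t^2\,\es(4,1,1)+t(3t+2V)\,\es(3,2,1).
\end{align*}
Only the first term remains in the classical Chow ring.
\end{exem}

\section{Giambelli recursion and relations}
\label{sec:giambelli}

The goal of this section is to write each cell as a polynomial in the special
classes and to find the relations between these classes. The integer $n$ is
fixed. We call a partition \emph{reduced} if it has no part equal to $1$, and
we denote by $\bar\nu$ the reduced partition obtained by deleting the parts $1$
of $\nu$. We write $(m)_d=m(m-1)\cdots(m-d+1)$.

\begin{defi}
For a reduced partition $\rho$, let
$\tau_\rho=u_\rho\,\es(\rho,1^{n-|\rho|})$ if $|\rho|\le n$, and $\tau_\rho=0$
otherwise. For $k\ge2$ and $\rho,\pi$ reduced, let
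$$
b_{k,\rho}^\pi=\sum_{j=0}^{k-1}\
\sum_{\substack{a\in\N^{l(\rho)}\\ |a|=k-j}}\
\sum_{\substack{|\nu|=|\rho|+j\\ \bar\nu=\pi}}
\frac{(n-|\pi|)_{|\nu|-|\pi|}}{j!}\;
t^{\,k-1-j+l(\nu)-l(\rho)}\,w(a)\;[e_\nu]Y_{(\rho,1^j),(a,1^j)} .
$$
\end{defi}

By Remark \ref{rem:poly}, $b_{k,\rho}^\pi\in\Q[t,V]$. We have
$\tau_\emptyset=1$ and $\tau_{(k)}=\sigma_k$. The $\tau_\rho$ with
$|\rho|\le n$ form a basis of $A_T^*(\sn)\otimes\Q$ over $\Q[t,V]$.

\begin{lemm}
\label{lem:stable}
For $k\ge2$ and $\rho$ reduced of any weight, we have
$$
\sigma_k\,\tau_\rho=\tau_{\rho\cup k}
+\sum_{|\pi|<|\rho|+k}b_{k,\rho}^\pi\,\tau_\pi .
$$
Moreover $b_{k,\rho}^\pi=0$ if $|\pi|\le n<|\rho|$.
\end{lemm}
\begin{proof}
We first extend the sum defining $b^\pi_{k,\rho}$ to $j=k$. Then $a=0$ and
$Y_{(\rho,1^k),(0,1^k)}=k!\,e_ke_\rho$, so the new term is $1$ for
$\pi=\rho\cup k$ and $0$ otherwise. The terms with $j<k$ have
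$|\pi|\le|\rho|+j<|\rho|+k$. Thus the right hand side of the formula is the sum
of the contributions of all $j$ with $0\le j\le k$.

Let $m=n-|\rho|$ and consider a term with $j>m$, that is $|\nu|>n$. If
$|\pi|>n$ then $\tau_\pi=0$. If $|\pi|\le n$ then
$0\le n-|\pi|<|\nu|-|\pi|$, so $(n-|\pi|)_{|\nu|-|\pi|}=0$. Hence these terms
do not contribute. This proves the last assertion, and also the formula when
$m<0$.

Assume $m\ge0$ and apply (\ref{equ:pieri}) to $\mu=(\rho,1^m)$. We group the
terms according to the number $j$ of isolated vertices of $K_\mu$ which lie in
$A$, and we get
$$
\sigma_k\cdot\frac{\Phi(e_\rho e_1^m)}{m!}
=t^{k-1}\sum_{j\le\min(k,m)}\ \sum_{|a|=k-j}
\frac{w(a)}{j!\,(m-j)!}\,\Phi\big(Y_{(\rho,1^j),(a,1^j)}\,e_1^{m-j}\big).
$$
By Proposition \ref{pro:restriction},
$\Phi(e_\rho e_1^m)=m!\,t^{l(\rho)+m}\tau_\rho$. Likewise, if
$|\nu|=|\rho|+j$ and $\bar\nu=\pi$, then
$\Phi(e_\nu e_1^{m-j})=(n-|\pi|)!\,t^{l(\nu)+m-j}\tau_\pi$. Since
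$(n-|\pi|)!/(m-j)!=(n-|\pi|)_{|\nu|-|\pi|}$, the formula follows.
\end{proof}

Let $R=\Q[t,V][\xi_2,\xi_3,\dots]$. We define $G_\rho\in R$ for every reduced
$\rho$, by induction on $|\rho|$. We put $G_\emptyset=1$ and, if $k$ is the
smallest part of $\rho\cup k$,
\begin{equation}
\label{equ:G}
G_{\rho\cup k}=\xi_k\,G_\rho-\sum_{|\pi|<|\rho|+k}b_{k,\rho}^\pi\,G_\pi .
\end{equation}
In particular $G_{(k)}=\xi_k$.

\begin{theo}
\label{theo:giambelli}
For every partition $\lambda$ of $n$, we have
$\es(\lambda)=G_{\bar\lambda}(\sigma_2,\sigma_3,\dots)/u_{\bar\lambda}$.
The map $\xi_k\mapsto\sigma_k$ induces an isomorphism
$$
\Q[U,V][\xi_2,\dots,\xi_n]\,/\,I\ \simeq\ A_T^*(\sn)\otimes\Q,
$$
where $I$ is generated by the polynomials $G_\rho(\xi_2,\dots,\xi_n,0,0,\dots)$,
for the finitely many reduced partitions $\rho=(\rho_1\ge\dots\ge\rho_l)$ with
$l\ge2$ and $|\rho|-\rho_l\le n<|\rho|$.
\end{theo}
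\begin{proof}
Let $\psi:R\to A_T^*(\sn)\otimes\Q$ send $\xi_k$ to $\sigma_k$. By Lemma
\ref{lem:stable} and induction, $\psi(G_\rho)=\tau_\rho$ for all $\rho$. This is
the first assertion.

Give $\xi_k$ the weight $k$, and $t,V$ the weight $0$. By (\ref{equ:G}),
$G_\rho$ is $\prod_i\xi_{\rho_i}$ plus terms of smaller weight. So the $G_\rho$
form a basis of $R$ over $\Q[t,V]$. Those with $|\rho|\le n$ are sent to a
basis and the others to $0$. Thus $\psi$ is onto, and its kernel is spanned by
the $G_\rho$ with $|\rho|>n$.

If $|\rho|>n$ in (\ref{equ:G}), the last assertion of Lemma \ref{lem:stable}
shows that $G_{\rho\cup k}$ lies in the ideal generated by the $G_\pi$ with
$n<|\pi|<|\rho|+k$. By induction on the weight, $\ker\psi$ is therefore
generated by the $G_\rho$ with $|\rho|-\rho_l\le n<|\rho|$. Those of length one
are the $\xi_k$ with $k>n$. The others have $|\rho|\le2n$, so there are
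finitely many.
\end{proof}

\begin{exem}
\label{ex:carre}
For $k=2$ and $\rho=(2)$, the graphs are an edge and a path with three
vertices. Lemma \ref{lem:stable} gives
$$
\sigma_2^2=\tau_{(2,2)}+3\sigma_3+\big((n-1)t+V\big)\sigma_2 .
$$
For $n\ge4$, this expresses $\es(2,2,1^{n-4})=\frac12\tau_{(2,2)}$ in terms of
the special classes. For $n=2$, it is the relation $\sigma_2^2=(V-U)\sigma_2$.
\end{exem}

\section{Signs of the structure constants}
\label{sec:signs}

The constants $c_{k,\mu}^\nu$ lie in $\Z[t,V]$, since the cells form an
integral basis. By (\ref{equ:coef}), their signs are governed by the expansion
of chromatic functions in the elementary basis. We use two results on this
expansion.

\begin{itemize}
\item A graph is a unit interval graph if its vertices can be totally ordered
so that, whenever $p<q<r$ and $p,r$ are adjacent, $q$ is adjacent to $p$ and to
$r$. For such a graph, $[e_\nu]X_\Gamma\ge0$ for all $\nu$ (Hikita
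\cite{hikita}).
\item For any graph, $\sum_{l(\nu)=j}[e_\nu]X_\Gamma$ is the number of acyclic
orientations with $j$ sinks (Stanley \cite[Theorem 3.3]{stanley}).
\end{itemize}

\begin{theo}
\label{theo:signs}
Let $\mu$ be a partition of $n$ and $2\le k\le n$.
\begin{enumerate}
\item If $k=2$, or if at most two parts of $\mu$ exceed $1$, then
$c_{k,\mu}^\nu\in\N[t,V]$ for all $\nu$.
\item For every $j$, the polynomial $\sum_{l(\nu)=j}c_{k,\mu}^\nu/u_\nu$ in $t$
and $V$ has non negative coefficients.
\item Let $k\ge3$, $n\ge k+3$, $\mu=(2,2,2,1^{n-6})$ and
$\nu=(k,3,1^{n-k-3})$. Then $c_{k,\mu}^\nu=-2t$ if $k=3$, and
$c_{k,\mu}^\nu=-t$ if $k>3$.
\end{enumerate}
\end{theo}
\begin{proof}
In the first case, at most two of the sets $C_i$ meet $A$ without being
contained in $A$. Call them $C$ and $C'$, either being possibly empty. We list
the vertices in the order
$$
C\setminus A,\quad C\cap A,\quad A\setminus(C\cup C'),\quad C'\cap A,\quad
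C'\setminus A,
$$
followed by the sets $C_i$ disjoint from $A$. Then $K_\mu\cup K_A$ is a union
of complete graphs on intervals, hence a unit interval graph. We conclude with
(\ref{equ:coef}) and Hikita's theorem. The second assertion follows from
(\ref{equ:coef}) and Stanley's theorem.

We prove the third. The components of $K_\mu\cup K_A$ which do not contain $A$
have at most two vertices. If $e_\nu$ occurs in the chromatic function, the
parts $k$ and $3$ must both come from the component containing $A$. This
component has at most $k+3$ vertices, with equality only when $A$ contains
exactly one vertex of each of $C_1,C_2,C_3$. There are $\binom{n-6}{k-3}$ such
sequences $a$. For each of them $Y_{\mu,a}=X_H\,e_1^{n-k-3}$, where $H$ is a
complete graph on $k$ vertices with a pendant edge at three of its vertices.

These graphs $H$ are known to have a negative coefficient \cite{spiders}, which
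is quickly computed. We colour the complete graph first, with distinct colours
$i_1,\dots,i_k$, and then the three pendant vertices. Modulo $e_1$, we get
$$
X_H=\sum_{i_1,\dots,i_k}y_{i_1}\cdots y_{i_k}\,
(e_1-y_{i_1})(e_1-y_{i_2})(e_1-y_{i_3})
\equiv-6\,(k-3)!\;m_{(2,2,2,1^{k-3})} .
$$
The dual of $(2,2,2,1^{k-3})$ is $(k,3)$, and $[e_{\pi^\vee}]m_\pi=1$ for any
$\pi$ by unitriangularity. Thus $[e_{(k,3)}]X_H=-6(k-3)!$. Since
$l(\nu)-l(\mu)-1+k=1$ and $u_\mu=6(n-6)!$, formula (\ref{equ:coef}) gives
$$
c_{k,\mu}^\nu=-t\;\frac{u_\nu}{6\,(n-6)!}\binom{n-6}{k-3}\,6\,(k-3)!
=-t\;\frac{u_\nu}{(n-k-3)!}.
$$
The last quotient is $2$ if $k=3$ and $1$ if $k>3$.
\end{proof}

\begin{rema}
The negative constants cannot be removed by changing the signs of the cells.
Suppose that the basis $\varepsilon_\lambda\es(\lambda)$, with
$\varepsilon_\lambda=\pm1$, has all its structure constants in $\N[t,V]$. Then
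$\varepsilon_{1^n}=1$ since $\es(1^n)=1$, and $\varepsilon_{(2,1^{n-2})}=1$ by
Example \ref{ex:carre}. If $\nu$ is obtained by merging two parts of $\mu$,
then $c_{2,\mu}^\nu\neq0$ by (\ref{equ:coef}): no term is negative, and a
connected graph has an acyclic orientation with a single sink. Hence
$\varepsilon_\nu=\varepsilon_\mu$, and all the signs are $1$. For $n\ge6$ this
contradicts Theorem \ref{theo:signs}.
\end{rema}

\end{document}
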